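\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\cco}{\overline{\operatorname{co}}}

\begin{document}

\title{The weak maximizing property is not hereditary,\\ even arbitrarily close to $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p\le q<\infty$ and $\varepsilon>0$. We construct a Banach lattice $X$, which is $\ell_p$ under a $(1+\varepsilon)$-equivalent norm, such that $(X,\ell_q)$ has the weak maximizing property while $(X_1,\ell_q)$ fails even its positive version for a complemented closed sublattice $X_1$. In particular, the recent counterexample of Costa, Miranda and Ribeiro can be replaced by a space arbitrarily close to Hilbert space. The range of exponents is exact, $\varepsilon$ cannot be $0$, and $X_1$ cannot have finite codimension. We also determine which spaces embed isometrically into some $X$ for which $(X,\ell_q)$ has the property, both for arbitrary $X$ and for $X$ isomorphic to $\ell_q$. All results hold over the real and the complex field.
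\end{abstract}

\section{Introduction}

Let $T:E\to F$ be a bounded linear operator between Banach spaces. A sequence $(x_n)\subset S_E$ is {\it maximizing} for $T$ when $\|Tx_n\|\to\|T\|$. Following Aron, Garc\'ia, Pellegrino and Teixeira \cite{aron}, we say that $(E,F)$ has the {\it weak maximizing property} (WMP) if each operator with a maximizing sequence that is not weakly null attains its norm. When $F\ne\{0\}$, this forces $E$ to be reflexive \cite[Corollary 2.5]{aron}. Further results can be found in \cite{djm,gmpz,glp,han}. For Banach lattices, restricting the definition to positive operators and positive sequences gives the weaker property WMP$^+$ of Luiz and Miranda \cite{luiz}.

Dantas, Jung and Mart\'inez-Cervantes showed that the WMP passes to $1$-complemented subspaces of the domain, and asked about arbitrary closed subspaces \cite[Question 4.1]{djm}. Costa, Miranda and Ribeiro \cite{cmr} recently gave a negative answer. They found a separable reflexive Banach lattice $X$, with $(X,\ell_2)$ having the WMP, and a closed sublattice $X_1$ for which $(X_1,\ell_2)$ fails the WMP$^+$. In their example the WMP holds because every operator from $X$ into $\ell_2$ is compact. Since $X_1$ is isomorphic to $\ell_2$, it is uncomplemented, and Maurey's extension theorem shows that $X$ does not have type $2$. Thus this method cannot decide the following question.

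\medskip
\noindent{\bf Question 1.} Does the WMP of $(E,\ell_2)$ pass to a closed subspace if $E$ is isomorphic to a Hilbert space, or if the subspace is complemented?
\medskip

The answer is negative, even when both hypotheses hold almost isometrically.

\medskip
\noindent{\bf Main Theorem.} {\it Let $1<p\le q<\infty$ and $\varepsilon>0$. There is a lattice norm $\|\cdot\|_X$ on $\ell_p$, with
$$\|x\|_p\le\|x\|_X\le(1+\varepsilon)\|x\|_p\qquad(x\in\ell_p),$$
and a closed sublattice $X_1$ of $X=(\ell_p,\|\cdot\|_X)$ such that $(X,\ell_q)$ has the {\rm WMP} and $(X_1,\ell_q)$ fails the {\rm WMP}$^+$. Moreover, $X_1$ is the range of a positive projection of norm at most $1+\varepsilon$.}
\medskip

The case $p=q=2$ contains the Main Theorem of \cite{cmr}. The projection cannot be contractive, by the result of \cite{djm} quoted above. The next proposition shows that the statement is also sharp in three other respects.

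\begin{proposition}\label{sharp}
Let $1<p,q<\infty$, suppose that $(E,\ell_q)$ has the {\rm WMP}, and let $E_1$ be a closed subspace of $E$. Then $(E_1,\ell_q)$ has the {\rm WMP} in each of the following cases:\\
{\rm(1)} $E_1$ has finite codimension;\\
{\rm(2)} $E$ is isomorphic to $\ell_p$ and $q<p$;\\
{\rm(3)} $E$ is isometric to $\ell_p$.
\end{proposition}

Once inheritance fails, one would like to know how much of the property survives.

\medskip
\noindent{\bf Question 2.} Which Banach spaces are isometric to a subspace of some $X$ such that $(X,\ell_q)$ has the WMP?
\medskip

We answer this first for renormings of $\ell_q$ and then in general. Call a reflexive space $E$ {\it $q$-asymptotically uniformly convex} if there is $\kappa>0$ such that
\begin{equation}\label{auc}
\|x\|^q+\kappa^q\limsup_n\|x_n-x\|^q\le1
\end{equation}
whenever $(x_n)\subset B_E$ converges weakly to $x$. This is a sequential form of the usual power type condition.

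\begin{theorem}\label{thmauc}
Let $1<q<\infty$ and let $E$ be isomorphic to a subspace of $\ell_q$. Then $E$ is isometric to a subspace of a renorming $X$ of $\ell_q$ such that $(X,\ell_q)$ has the {\rm WMP} if and only if $E$ is $q$-asymptotically uniformly convex. If, in addition, $E$ is a Banach lattice which is lattice isomorphic to $\ell_q$, then $X$ can be taken to be a lattice renorming containing $E$ as a sublattice.
\end{theorem}

\begin{theorem}\label{thmrefl}
Let $2\le q<\infty$. Every reflexive space $E$ is isometric to a subspace of a reflexive space $X$, separable if $E$ is, such that every operator from $X$ into a Banach space of cotype $q$ is compact.
\end{theorem}

Since $\ell_q$ has cotype $\max\{2,q\}$, for every $1<q<\infty$ the spaces in Question 2 are exactly the reflexive ones. The closest predecessors of Theorem \ref{thmrefl} are the example in \cite{cmr} and the theorem of Argyros and Raikoftsalis \cite{ar}, on which it builds, that every separable reflexive space is a quotient of a reflexive $\ell_p$-saturated space. As in those papers, we use the interpolation method of \cite{dfjp}, but we need neither trees nor separability.

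The scalar field $\K$ is $\R$ or $\mathbb C$; in the second case Banach lattices are complex Banach lattices. Operators are bounded and linear, and a contraction is an operator of norm at most one. Standard facts on Banach spaces and Banach lattices are used as in \cite{fabian} and \cite{meyer}.

\section{The construction and the proofs}

We write $x_n\wk x$ for weak convergence, $\cco(G)$ for the closed convex hull of $G$, and $p'$ for the exponent conjugate to $p$. The projection of $\ell_q$ that deletes the first $m$ coordinates is denoted by $Q_m$. We often use that, for $1<q<\infty$,
\begin{equation}\label{split}
\|y+y_n\|_q^q-\|y_n\|_q^q\longrightarrow\|y\|_q^q\qquad\text{if } y_n\wk0\text{ in }\ell_q.
\end{equation}

The plan is as follows. We first express the WMP of $(E,\ell_q)$ as an inequality that can be tested on any set generating the unit ball. Next we construct a renorming $Y$ of $\ell_p$ that satisfies this inequality and has a sublattice with a gap: some contraction from the sublattice into $\ell_q$ has size $\beta$ on its basis vectors, while every contraction defined on all of $Y$ has asymptotic size at most $\gamma<\beta$ on them. Finally we add vectors to $B_Y$ that violate the inequality for the first operator but not for the others. The last subsection treats Question 2.

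\subsection{A criterion for the WMP}

Let $E$ be reflexive, $1<q<\infty$ and $T:E\to\ell_q$. For $G\subset B_E$, set
$$\Lambda(T,G)=\sup\Big\{\|x\|^q+\limsup_n\|T(x_n-x)\|_q^q:\ (x_n)\subset G,\ x_n\wk x\Big\},$$
and write $\Lambda(T)=\Lambda(T,B_E)$. Passing to subsequences shows that $\Lambda(T,G_1\cup G_2)=\max_k\Lambda(T,G_k)$. We also set
$$\|T\|_w=\sup\Big\{\limsup_n\|Tu_n\|_q:\ (u_n)\subset B_E,\ u_n\wk0\Big\}\le\|T\|.$$
For $f\in B_{E^*}$, the continuous convex functions
$$\varphi_m(z)=|f(z)|^q+\|Q_mTz\|_q^q\qquad(m\ge1)$$
decrease pointwise to $|f|^q$. Let $L(f)=\lim_m\sup_{B_E}\varphi_m$.

\begin{lemma}\label{generate}
If $B_E=\cco(G)$, then $\Lambda(T,G)=\Lambda(T)=\sup_{f\in B_{E^*}}L(f)$.
\end{lemma}

\begin{proof}
Let $x_n\wk x$ in $B_E$. Since $I-Q_m$ has finite rank, \eqref{split} gives
$$\limsup_n\varphi_m(x_n)\ge|f(x)|^q+\limsup_n\|T(x_n-x)\|_q^q$$
for each $m$. Hence $\Lambda(T,G)\le\Lambda(T)\le\sup_fL(f)$. Conversely, fix $f$. As $\sup_G\varphi_m=\sup_{B_E}\varphi_m$, there are $z_m\in G$ with $\varphi_m(z_m)\to L(f)$. Along a subsequence, $z_m\wk z$. Since $\|Q_mTz_m\|_q\le\|Q_mTz\|_q+\|T(z_m-z)\|_q$ and $Q_mTz\to0$, we obtain $L(f)\le\Lambda(T,G)$.
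\end{proof}

We need Simons' inequality \cite{simons}: {\it if $(\varphi_m)$ is a uniformly bounded sequence of real functions on a set $B$, and $\sum_m\lambda_m\varphi_m$ attains its supremum on $B$ whenever $\lambda_m\ge0$ and $\sum_m\lambda_m=1$, then}
$$\sup_B\limsup_m\varphi_m\ge\inf\Big\{\sup_B\varphi:\varphi\in\operatorname{co}\{\varphi_m:m\ge1\}\Big\}.$$

\begin{proposition}\label{criterion}
For a reflexive space $E$ and $1<q<\infty$, the following are equivalent:\\
{\rm(a)} $(E,\ell_q)$ has the {\rm WMP};\\
{\rm(b)} $\Lambda(T)\le1$ for every $T:E\to\ell_q$ with $\|T\|_w\le1$;\\
{\rm(c)} $\Lambda(T)\le1$ for every contraction $T:E\to\ell_q$.
\end{proposition}

Condition (c) is the form that property strict $(M)$ of Han and Kim \cite{han} takes for the range $\ell_q$. The implication (c)$\Rightarrow$(a) is theirs. They proved the converse for the range $c_0$ and left the general case open.

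\begin{proof}
(a)$\Rightarrow$(b). Otherwise, Lemma \ref{generate} gives $f\in B_{E^*}$ with $L(f)>1$. Given $\lambda_m\ge0$ with sum $1$, put $d_k=(\sum_{m<k}\lambda_m)^{1/q}$ and
$$Sz=\big(f(z),d_1(Tz)_1,d_2(Tz)_2,\dots\big)\in\ell_q.$$
Then $\|Sz\|_q^q=\sum_m\lambda_m\varphi_m(z)\ge(\sum_{m\le M}\lambda_m)\varphi_M(z)$ for every $M$. Thus $\|S\|^q\ge L(f)>1$, whereas $\|S\|_w\le1$. No maximizing sequence for $S$ is weakly null, so $S$ attains its norm. We have also shown that every convex combination of the $\varphi_m$ has supremum at least $L(f)$ on $B_E$. Simons' inequality now gives $\|f\|^q\ge L(f)>1$, a contradiction.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Let $\|T\|=1$ and let $(x_n)$ be maximizing and not weakly null. We may assume that $x_n\wk x\ne0$. By \eqref{split}, $\|T(x_n-x)\|_q^q\to1-\|Tx\|_q^q$. So (c) gives $\|x\|\le\|Tx\|_q$, and $T$ attains its norm.
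\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $P$ be a projection of $E$ onto $E_1$ and let $T:E_1\to\ell_q$ be a contraction. Since $I-P$ has finite rank, $\|Pu_n-u_n\|\to0$ whenever $u_n\wk0$. Hence $\|TP\|_w\le1$, and (b) gives $\Lambda(T)\le\Lambda(TP)\le1$.

(2) A noncompact operator $E_1\to\ell_q$ would map a sequence equivalent to the basis of $\ell_p$ to one equivalent to the basis of $\ell_q$. This is impossible when $q<p$. Thus every operator $E_1\to\ell_q$ is compact, and so attains its norm.

(3) By (2), we may assume that $p\le q$. If $x_n\wk x$ in $B_{E_1}$, then \eqref{split} gives $\|x\|^p+\limsup_n\|x_n-x\|^p\le1$. The same inequality then holds with $q$ in place of $p$, and (c) follows.
\end{proof}

\subsection{The construction of the auxiliary space $Y$}

Fix $1<p\le q<\infty$. For $\xi\in\K^3$, with coordinates indexed by $\Z_3$, put
$$m(\xi)=\frac13\sum_j|\xi_j|,\qquad N(\xi)=\Big(\frac13\sum_j|\xi_j|^p\Big)^{1/p}.$$
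Let $V$ be the lattice of matrices $x=(x_{ij})_{i\in\N,\,j\in\Z_3}$, with rows $x_i\in\K^3$, such that $N(x)=(\sum_iN(x_i)^p)^{1/p}<\infty$. It is lattice isometric to $\ell_p$. The sequence $m(x)=(m(x_i))_i$ satisfies $\|m(x)\|_p\le N(x)$. Let $P_k$ be the projection onto the first $k$ rows. For $h\in\ell_p$, define $\widehat h\in V$ by $\widehat h_{ij}=h_i$.

A {\it multiplier} is a map $x\mapsto\omega x=(\omega_{ij}x_{ij})$ with $|\omega_{ij}|\le1$. If a bounded set $G\subset V$ contains a ball about $0$ and is invariant under unimodular multipliers, then $\cco(G)$ is the unit ball of an equivalent lattice norm. Every multiplier is a contraction for such a norm.

We shall obtain $G$ by charging each row a price that depends on the size of the preceding rows. A {\it cost} is a function $c:\K^3\times[0,\infty)\to[0,\infty]$, depending on $\xi$ only through $|\xi|$, such that
$$c(0,r)=0,\qquad c(\xi,0)<\infty,\qquad c(t\xi,tr)=t^qc(\xi,r)\quad(t>0).$$
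Given a cost and an exponent $s\in\{p,\infty\}$, define
$$R_i(x,r)=\big\|\big(r,m(x_1),\dots,m(x_i)\big)\big\|_s,\qquad
\Phi_r(x)=\sum_{i\ge1}c\big(x_i,R_{i-1}(x,r)\big),$$
where $R_0(x,r)=r$. Write $\Phi=\Phi_0$ and $R(x)=\|m(x)\|_s$. Then $\Phi_{tr}(tx)=t^q\Phi_r(x)$ for $t>0$, and
\begin{equation}\label{additive}
\Phi(y+u)=\Phi(y)+\Phi_{R(y)}(u)\qquad\text{if }P_ky=y\text{ and }P_ku=0.
\end{equation}
The next lemma is the source of the WMP in our examples.

\begin{lemma}\label{repeat}
Let $Y$ be $V$ with an equivalent norm such that $\|x\|_Y^q\le\Phi(x)$ for all $x$, and let $T:Y\to\ell_q$ be a contraction.\\
{\rm(1)} If $(u_n)$ is bounded, $P_{k_n}u_n=0$ for some $k_n\to\infty$, and $r_n\to r\in(0,\infty)$, then
$$\limsup_n\big(\|Tu_n\|_q^q-\Phi_{r_n}(u_n)\big)\le0.$$
{\rm(2)} $\Lambda(T,\{\Phi\le1\})\le1$.
\end{lemma}

\begin{proof}
(1) Suppose that $\|Tu_n\|_q^q>\Phi_{r_n}(u_n)+2\delta$ along a subsequence, for some $\delta>0$. Replacing $u_n$ by $P_ku_n$ does not increase $\Phi_{r_n}(u_n)$, so we may assume that each $u_n$ is finitely supported. Note that $u_n\wk0$.

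The function $\Delta(y)=\Phi(y)-\|Ty\|_q^q$ is nonnegative. Let $y\ne0$ be finitely supported with $\Phi(y)<\infty$, and put $t_n=R(y)/r_n$. By \eqref{additive}, homogeneity and \eqref{split},
$$\Delta(y+t_nu_n)=\Delta(y)+t_n^q\big(\Phi_{r_n}(u_n)-\|Tu_n\|_q^q\big)+o(1).$$
For large $n$, the vector $y'=y+t_nu_n$ is therefore finitely supported and satisfies
$$\Phi(y')<\infty,\qquad R(y')\ge R(y),\qquad\Delta(y')\le\Delta(y)-\delta\,(R(y)/r)^q.$$
Start with $y=\widehat e_1$ and repeat this step. Each step lowers $\Delta$ by at least $\delta r^{-q}$, so $\Delta$ eventually becomes negative, a contradiction.

(2) Let $\Phi(x_n)\le1$ and $x_n\wk x$. If $x=0$, it suffices to note that $\|Tx_n\|_q\le1$. Otherwise choose $k_n\to\infty$ so slowly that $y_n=P_{k_n}x_n\to x$ in norm. Put $u_n=x_n-y_n$ and $r_n=R(y_n)$. Then $r_n\to R(x)>0$, and \eqref{additive} gives $\|y_n\|_Y^q+\Phi_{r_n}(u_n)\le1$. Since $u_n-(x_n-x)\to0$ in norm, (1) yields $\|x\|_Y^q+\limsup_n\|T(x_n-x)\|_q^q\le1$.
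\end{proof}

We now choose the cost, beginning with the case $p=q$. For $0<a<1$, define $\gamma(a)>0$ by
\begin{equation}\label{gamma}
\gamma(a)^p=\min\Big\{\frac{1-a}3\,b_0^p+\frac{2+a}3\,b_1^p:\ b_0,b_1\ge0,\ b_0+2b_1=3\Big\}.
\end{equation}
Along $(b_0,b_1)=(1+2t,1-t)$, the expression has value $1$ and derivative $-pa$ at $t=0$, so $\gamma(a)<1$. Convexity and the choice $(3,0)$ give
$$1-a\le\gamma(a)^p\le3^{p-1}(1-a).$$
Thus $\gamma(a)\to1$ as $a\to0$, and $\gamma(a)\to0$ as $a\to1$.

\begin{proposition}\label{equal}
Let $p=q$ and $a,\beta\in(0,1)$. There is a lattice renorming $Y$ of $V$ such that:\\
{\rm(1)} $(1-a)^{1/p}N\le\|\cdot\|_Y\le(1+2a)^{1/p}N$;\\
{\rm(2)} $(Y,\ell_p)$ has the {\rm WMP};\\
{\rm(3)} $\beta\|h\|_p\le\|\widehat h\|_Y\le\|h\|_p$ for every $h\in\ell_p$;\\
{\rm(4)} if $T:Y\to\ell_p$ is a contraction, $h_n\wk0$ in $\ell_p$ and the $\omega_n$ are multipliers, then
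$$\limsup_n\|T(\omega_n\widehat h_n)\|_p\le\gamma(a)\limsup_n\|h_n\|_p.$$
\end{proposition}

The cost below oscillates with the logarithm of a relative size. This is modelled on the maps of Kalton and Peck \cite{kp} and on their oscillating variant in \cite{kalton}, with the norm of the whole vector replaced by that of an initial segment.

\begin{proof}
For $j\in\Z_3$ and $\sigma\in\R$, put
$$w_j(\sigma)=\frac{1-a}3+a\max\{0,1-\operatorname{dist}(\sigma+j,3\Z)\}.$$
These functions are $1$-Lipschitz, take values in $[\frac{1-a}3,\frac{1+2a}3]$, and satisfy
$$\sum_jw_j(\sigma)=1,\qquad w_j(\sigma+1)=w_{j+1}(\sigma),\qquad\min_jw_j(\sigma)=\frac{1-a}3.$$
Let $\alpha>0$ be a small number, to be fixed in the proof of (3). Take $s=p$ and
$$c(\xi,r)=\sum_jw_j\Big(\alpha\log\frac{(r^p+m(\xi)^p)^{1/p}}{m(\xi)}\Big)|\xi_j|^p\qquad(\xi\ne0).$$
Then $(1-a)N^p\le\Phi\le(1+2a)N^p$. Define $Y$ by $B_Y=\cco\{\Phi\le1\}$. Assertion (1) is clear, and $\|\cdot\|_Y^p\le\Phi$ by homogeneity. Assertion (2) follows from Lemmas \ref{repeat}(2) and \ref{generate} and Proposition \ref{criterion}.

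\medskip
(3) The upper estimate holds because $\Phi(\widehat h)=\|h\|_p^p$. For the lower one, we may assume that $h\ge0$ and $\|h\|_p=1$. Write $R_i(x)=R_i(x,0)$ and, if $x_i\ne0$, put $\sigma_i(x)=\alpha\log(R_i(x)/m(x_i))$. The functional
$$f(x)=\sum_{i:\,h_i\ne0}\ \sum_jw_j(\sigma_i(\widehat h))\,h_i^{p-1}x_{ij}$$
satisfies $f(\widehat h)=1$. It suffices to prove that $|f|\le1/\beta$ on $\{\Phi\le1\}$.

Let $\Phi(x)\le1$ and $m_i=m(x_i)$. Then $\|(m_i)\|_p\le D:=(1-a)^{-1/p}$. We consider only indices with $h_im_i\ne0$. H\"older's inequality gives
$$\sum_{i,j}w_j(\sigma_i(x))h_i^{p-1}|x_{ij}|\le\Phi(x)^{1/p}\|h\|_p^{p-1}\le1.$$
Hence
$$|f(x)|\le1+3\sum_i\delta_ih_i^{p-1}m_i,\qquad\text{where }\delta_i=\min\{1,|\sigma_i(x)-\sigma_i(\widehat h)|\}.$$
Fix $M>1$ and set
\begin{align*}
A&=\{i:\ m_i>Mh_i\ \text{ or }\ R_i(x)>MR_i(\widehat h)\},\\
B&=\{i:\ h_i>Mm_i\ \text{ or }\ R_i(\widehat h)>MR_i(x)\}.
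\end{align*}
The sum of $h_i^p$ over the indices with $m_i>Mh_i$ is at most $(D/M)^p$. If $R_i(x)>MR_i(\widehat h)$, then the whole initial sum $\sum_{k\le i}h_k^p$ is at most $(D/M)^p$. Therefore $\sum_Ah_i^p\le2(D/M)^p$. In the same way, $\sum_Bm_i^p\le2M^{-p}$. Outside $A\cup B$ we have $\delta_i\le2\alpha\log M$. Applying H\"older's inequality on each of these three sets, we get
$$\sum_i\delta_ih_i^{p-1}m_i\le D\big(2(D/M)^p\big)^{1/p'}+\frac{2^{1/p}}M+2D\alpha\log M.$$
Choose $M$ large and then $\alpha$ small, depending only on $p$, $a$ and $\beta$, so that the right-hand side is at most $(1/\beta-1)/3$.

\medskip
(4) After scaling, passing to a subsequence and making a small perturbation, we may assume that the $h_n$ have successive finite supports and $\|h_n\|_p\le1$. There is then a single multiplier $\omega$ with $\omega_n\widehat h_n=\omega\widehat{|h_n|}$ for all $n$. Replacing $T$ by the contraction $T\omega$, it remains to prove that $\limsup_n\|T\widehat h_n\|_p\le\gamma(a)$ when $h_n\ge0$.

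Let $(b_0,b_1)$ attain the minimum in \eqref{gamma}. Whenever $h_n(i)>0$, choose $j(n,i)\in\Z_3$ with $w_{j(n,i)}(-\alpha\log h_n(i))=(1-a)/3$. For $k=0,1,2$, define $u_n^k\in V$ by
$$(u_n^k)_{ij}=\begin{cases}b_0h_n(i),&j+k=j(n,i),\\ b_1h_n(i),&\text{otherwise},\end{cases}$$
with zero rows where $h_n(i)=0$. Then $m(u_n^k)=h_n$ and $\widehat h_n=\frac13(u_n^0+u_n^1+u_n^2)$.

Take $r=e^{(k+3l)/\alpha}$ with $l\in\N$. Since $r\le R_i(u_n^k,r)\le(r^p+1)^{1/p}$, the weights in the $i$th term of $\Phi_r(u_n^k)$ are
$$w_j\big(k+3l-\alpha\log h_n(i)+o(1)\big)=w_{j+k}\big(-\alpha\log h_n(i)\big)+o(1)$$
as $l\to\infty$, uniformly in $n$ and $i$. Up to this error, the entry $b_0h_n(i)$ has weight $(1-a)/3$ and the other two have total weight $(2+a)/3$. Thus $\sup_n\Phi_r(u_n^k)\le\gamma(a)^p+o(1)$. Applying Lemma \ref{repeat}(1) for each $l$ and letting $l\to\infty$, we obtain $\limsup_n\|Tu_n^k\|_p\le\gamma(a)$. Averaging over $k$ finishes the proof.
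\end{proof}

For $p<q$, we use a cost that is finite only on rapidly increasing sequences of rows.

\begin{proposition}\label{less}
Let $p<q$ and $0<a\le1/4$. For every $\gamma<1$ sufficiently close to $1$, there is a lattice renorming $Y$ of $V$ such that:\\
{\rm(1)} $\gamma(1+13a)^{-1}N\le\|\cdot\|_Y\le N$;\\
{\rm(2)} $(Y,\ell_q)$ has the {\rm WMP};\\
{\rm(3)} $\beta\|h\|_q\le\|\widehat h\|_Y\le\|h\|_p$ for every $h\in\ell_p$, where $\beta=2\gamma/(1+\gamma)>\gamma$;\\
{\rm(4)} $\limsup_n\|T\widehat e_n\|_q\le\gamma$ for every contraction $T:Y\to\ell_q$.
\end{proposition}

\begin{proof}
Put $v^1=(1+a,1-a,1)$, $v^2=(1-a,1+a,1)$, $\rho_1=a$ and $\rho_2=2a$. Take $s=\infty$ and $c(\xi,0)=N(\xi)^q$. For $r>0$ and $\xi\ne0$, set
$$c(\xi,r)=\begin{cases}\gamma^qm(\xi)^q,&\text{if }|\xi|=(r/\rho_k)v^k\text{ for }k=1\text{ or }k=2,\\ \infty,&\text{otherwise}.\end{cases}$$
Let $G=B_V\cup\{\Phi\le1\}$ and $B_Y=\cco(G)$.

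A vector with $\Phi(x)\le1$ and at most one nonzero row belongs to $B_V$. We call the other vectors with $\Phi(x)\le1$ {\it chains}. In a chain, each nonzero row after the first has modulus proportional to some $v^k$, and its value of $m$ is $1/\rho_k\ge2$ times that of the preceding nonzero row. So a chain has finitely many nonzero rows. Its {\it type} is the index $k$ of its last nonzero row. For a chain $x$,
\begin{equation}\label{chain}
\|m(x)\|_q\le1/\gamma,\qquad\|m(x)\|_q\le2\|m(x)\|_\infty.
\end{equation}

(1) Since $N(\xi)\le3m(\xi)$ and $N(v^k)\le1+a$, every chain satisfies
$$N(x)\le\Big(1+a+3\sum_{l\ge1}(2a)^l\Big)\|m(x)\|_\infty\le\frac{1+13a}\gamma.$$

(2) Let $T:Y\to\ell_q$ be a contraction. If $x_n\wk x$ in $B_V$, then $N(x)^q+\limsup_nN(x_n-x)^q\le1$, as in the proof of Proposition \ref{sharp}(3). Since $\|\cdot\|_Y\le N$, this gives $\Lambda(T,B_V)\le1$. Now apply Lemmas \ref{repeat}(2) and \ref{generate} and Proposition \ref{criterion}.

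(4) If $u_n^k$ has $v^k$ as its $n$th row and no other nonzero row, then $\Phi_{\rho_k}(u_n^k)=\gamma^q$. Use Lemma \ref{repeat}(1) and $\widehat e_n=\frac12(u_n^1+u_n^2)$.

(3) The upper estimate follows from (1). Suppose that the lower estimate fails along a sequence of values $\gamma\to1$; all limits below refer to this sequence. For each such $\gamma$, there is $\widehat h_0\in B_Y$ with $\|h_0\|_q>1/\beta$. Approximate $\widehat h_0$ by a convex combination $z$ of elements of $G$, and put $h_i=\min_j|z_{ij}|$. Taking moduli in this combination, we obtain a random vector $x$, with finitely many values, all positive elements of $G$, such that
$$0\le\widehat h\le\E x,\qquad\|h\|_q>\frac1\beta=\frac12\Big(1+\frac1\gamma\Big).$$
Put $y=m(x)$, so that $h\le\E y$. We have $\|y\|_q\le1/\gamma$, and $\|y\|_q\le\|y\|_p\le1$ unless $x$ is a chain. Consequently, $x$ is a chain with probability greater than $1/2$.

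Choose $g\ge0$ in $S_{\ell_{q'}}$ with $g(h)=\|h\|_q$. Then $\E g(y)\ge g(h)>1$ and $g(y)\le1/\gamma$, so $g(y)\to1$ in probability. Also $1<\|h\|_q\le1/\gamma$. By the uniform convexity of $\ell_q$, there are events $\Omega$, of probability tending to $1$, on which $\|y-h\|_q\to0$ uniformly.

For $0\ne u\in\ell_q^+$, let $\theta(u)$ be the ratio of the second largest coordinate of $u$ to the largest. If $x$ is a chain of type $k$, then $\theta(y)=\rho_k$. Eventually $\Omega$ contains an outcome at which $x$ is a chain. Passing to a subsequence, we may assume that its type $k$ is fixed. By \eqref{chain}, $\liminf\|h\|_\infty\ge1/2$. It follows that $\theta(h)\to\rho_k$, and then that $\theta(y)\to\rho_k$ uniformly on $\Omega$.

This eventually excludes chains of the other type from $\Omega$. It also excludes elements of $B_V$. Indeed, if $\|y\|_p\le1$ and $\|y\|_q\to1$, then $\|y\|_q^q\le\|y\|_\infty^{q-p}$ gives $\|y\|_\infty\to1$, and hence $\theta(y)\to0$. Let $n$ be the position of the largest coordinate of $h$. Since $\rho_k<1$, we conclude that eventually, throughout $\Omega$, the vector $x$ is a chain of type $k$ whose last nonzero row is the $n$th. Choose $j$ with $v^k_j=1-a$. The entries of $x$ are uniformly bounded, so
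$$h_n\le\E x_{nj}=(1-a)h_n+o(1).$$
This contradicts $\liminf h_n\ge1/2$.
\end{proof}

\subsection{The proof of the Main Theorem}

We shall use that a positive functional on a closed sublattice of $Y$ has a positive extension of the same norm. This is the Hahn--Banach theorem, applied on the real part of $Y$ with a multiple of the sublinear functional $z\mapsto\|z^+\|_Y$. The operator witnessing the failure is a diagonal one, of the kind also used in \cite{gmpz}.

\begin{proof}[Proof of the Main Theorem]
Let $\eta>0$ be small. Propositions \ref{equal} and \ref{less} provide numbers $1-\eta<\gamma<\beta<1$ and a lattice renorming $Y$ of $V$ such that $(Y,\ell_q)$ has the WMP,
$$(1-\eta)N\le\|\cdot\|_Y\le(1+\eta)N,\qquad\beta\|h\|_q\le\|\widehat h\|_Y\le\|h\|_p,$$
and $\limsup_n\|T\widehat e_n\|_q\le\gamma$ for every contraction $T:Y\to\ell_q$. Set
$$t=\big(1-(\gamma/\beta)^q\big)^{1/q}>0,\qquad x_n=t\,\widehat e_1+\beta^{-1}\widehat e_n\quad(n\ge2).$$
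Let $C=\{z\in V:|z|\le x_n\text{ for some }n\ge2\}$, and define a lattice renorming $X$ of $V$ and a closed sublattice $X_1$ by
$$B_X=\cco(B_Y\cup C),\qquad X_1=\{\widehat h:h\in\ell_p\}.$$
On $C$ we have $N\le t+1/\beta$, and this bound tends to $1$ as $\eta\to0$. So, for small $\eta$, a constant multiple of $\|\cdot\|_X$ lies between $N$ and $(1+\varepsilon)N$. Such a rescaling does not affect the maximizing properties. Averaging each row is a positive projection onto $X_1$ which is contractive for $N$, so its norm on $X$ is at most $1+\varepsilon$.

\medskip
We first prove that $(X,\ell_q)$ has the WMP. Let $T:X\to\ell_q$ be a contraction. As $\|\cdot\|_X\le\|\cdot\|_Y$, it is also a contraction on $Y$, and Proposition \ref{criterion} for $Y$ gives $\Lambda(T,B_Y)\le1$, computed in $X$. By Lemma \ref{generate} and Proposition \ref{criterion}, it remains to show that $\Lambda(T,C)\le1$.

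Let $|z_k|\le x_{n_k}$ and $z_k\wk z$. We may assume that $(n_k)$ is constant or strictly increasing. In the first case $z_k\to z$ in norm, and there is nothing to prove. In the second, $P_1z_k\to z$ in norm, $|z|\le t\widehat e_1$, and $z_k-P_1z_k=\beta^{-1}\omega\widehat e_{n_k}$ for a single multiplier $\omega$. Since $T\omega$ is a contraction on $Y$,
$$\|z\|_X^q+\limsup_k\|T(z_k-z)\|_q^q\le t^q+(\gamma/\beta)^q=1.$$

\medskip
We turn to $X_1$, and claim that
\begin{equation}\label{lower}
\beta\|Q_1h\|_q\le\|\widehat h\|_X\qquad(h\in\ell_p).
\end{equation}
We may assume that $h\ge0$. Choose $g\ge0$ in $B_{\ell_{q'}}$ with $g_1=0$ and $g(h)=\|Q_1h\|_q$. The positive functional $\widehat u\mapsto\beta g(u)$ has norm at most $1$ with respect to $\|\cdot\|_Y$, so it has a positive extension $f\in B_{Y^*}$. If $|z|\le x_n$, then $|f(z)|\le f(x_n)=g_n\le1$. Hence $f\in B_{X^*}$, and \eqref{lower} follows.

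Consider the positive operator
$$T_1:X_1\to\ell_q,\qquad T_1\widehat h=\beta\Big(\big(1-\tfrac1n\big)h_n\Big)_{n\ge1}.$$
By \eqref{lower}, $\|T_1\widehat h\|_q<\|\widehat h\|_X$ for every $h\ne0$. On the other hand, $x_n\in C$ and \eqref{lower} give $\|x_n\|_X=1$, and $\|T_1x_n\|_q=1-1/n$. Thus $T_1$ has norm $1$ and does not attain it, while $(x_n)$ is a positive maximizing sequence with $x_n\wk t\widehat e_1\ne0$. So $(X_1,\ell_q)$ fails the WMP$^+$.
\end{proof}

\subsection{The proofs of the embedding theorems}

\begin{proof}[Proof of Theorem \ref{thmauc}]
Suppose that $X$ is a renorming of $\ell_q$ and that $(X,\ell_q)$ has the WMP. Apply Proposition \ref{criterion} to an isomorphism $T:X\to\ell_q$ of norm one. We obtain \eqref{auc}, with $\kappa=1/\|T^{-1}\|$, for $X$ and hence for its subspaces.

Conversely, assume \eqref{auc}. Choose $J:E\to\ell_q$ and $D>0$ with $2\|x\|\le\|Jx\|_q\le D\|x\|$; in the lattice case, take $J$ to be a lattice isomorphism. Choose $a$ with $\gamma(a)D\le\kappa$, and let $Y$ be given by Proposition \ref{equal} with $p=q$ and $\beta=1/2$. Put $\iota x=\widehat{Jx}$, so that $\|\iota x\|_Y\ge\|x\|$. Let
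$$C=\{\omega\,\iota x:x\in B_E,\ \omega\in\mathcal M\},\qquad B_X=\cco(B_Y\cup C),$$
where $\mathcal M$ consists of all multipliers in the lattice case, and of the identity alone otherwise.

Clearly $\|\omega\iota x\|_X\le\|x\|$ for $\omega\in\mathcal M$. If $\phi\in S_{E^*}$ norms $x$, then $\phi\circ\iota^{-1}$ extends to some $f\in B_{Y^*}$. In the lattice case we may take $x$, $\phi$ and $f$ positive. In either case $|f|\le1$ on $C$, so $\|\iota x\|_X\ge\|x\|$. Thus $\iota$ is an isometry, and a lattice homomorphism in the lattice case.

As in the preceding proof, it remains to show that $\Lambda(T,C)\le1$ for each contraction $T:X\to\ell_q$. Let $z_n=\omega_n\iota x_n\wk z$, with $x_n\in B_E$ and $\omega_n\in\mathcal M$. We may assume that $x_n\wk x$ and that $\omega_n\to\omega\in\mathcal M$ coordinatewise. Then $\omega_n\iota x\to\omega\iota x$ in norm and $\omega_n\iota(x_n-x)\wk0$, so $z=\omega\iota x$. Proposition \ref{equal}(4) and \eqref{auc} yield
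$$\|z\|_X^q+\limsup_n\|T(z_n-z)\|_q^q\le\|x\|^q+(\gamma(a)D)^q\limsup_n\|x_n-x\|^q\le1.\qedhere$$
\end{proof}

For the last theorem we recall the $\ell_r$ version of the Davis--Figiel--Johnson--Pe{\l}czy\'nski construction \cite{dfjp}. {\it Let $W$ be an absolutely convex weakly compact subset of a Banach space $Z$, let $\pi_n$ be the gauge of $2^nW+2^{-n}B_Z$, and let $1<r<\infty$. Then
\begin{equation}\label{dfjp}
X=\Big\{x\in Z:\ \|x\|_X=\Big(\sum_{n\ge1}\pi_n(x)^r\Big)^{1/r}<\infty\Big\}
\end{equation}
is a reflexive Banach space, the inclusion $X\to Z$ is bounded, and $W\subset B_X$.} If $Z$ is separable, so is $X$, being a subspace of an $\ell_r$-sum of renormings of $Z$.

\begin{proof}[Proof of Theorem \ref{thmrefl}]
Let $K$ be $B_{E^*}$ with its weak topology, and regard $E$ as a subspace of $Z=C(K)$. This space is separable if $E$ is. For $u_1,\dots,u_d\in Z$, put
$$\Theta(u_1,\dots,u_d)=\frac{u_1+\dots+u_d}{\max\{1,|u_1|+\dots+|u_d|\}}\in B_Z.$$
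Let $W_0=B_E$, and let $W_k$ be the closed absolutely convex hull of
$$W_{k-1}\cup\{\Theta(u_1,\dots,u_{2^k}):u_1,\dots,u_{2^k}\in W_{k-1}\}.$$
The map $\Theta$ is continuous for pointwise convergence. By Grothendieck's theorem, bounded pointwise compact subsets of $C(K)$ are weakly compact. Together with Krein's theorem, this shows inductively that each $W_k\subset B_Z$ is weakly compact. The absolutely convex set
$$W=\Big\{\sum_{k\ge1}k^{-2}u_k:u_k\in W_k\Big\}$$
is a weakly continuous image of $\prod_kW_k$, so it is weakly compact too.

Fix $r>q$ and define $X$ by \eqref{dfjp}. As $B_E\subset W$, there is $D\geq 1$ with $\|x\|_X\le\|x\|_E\le D\|x\|_X$ for $x\in E$. By the Hahn--Banach argument of the preceding proof, the equivalent norm with unit ball $\cco(B_E\cup D^{-1}B_X)$ makes the inclusion of $E$ isometric. Compactness is unaffected by renorming, so we keep the norm \eqref{dfjp}.

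Let $\|\cdot\|_W$ be the gauge of $W$ on its linear span. There we have $\pi_l(x)\le\min\{2^l\|x\|_\infty,2^{-l}\|x\|_W\}$, and hence
\begin{equation}\label{interp}
\|x\|_X\le2^{n+1}\|x\|_\infty+2^{-n}\|x\|_W\qquad(n\ge1).
\end{equation}
By the Hahn--Banach theorem, for each $f\in B_{X^*}$ and each $n$ there is a measure $\mu\in C(K)^*$ with $\|\mu\|\le2^{n+1}$ and $|f-\mu|\le2^{-n}$ on $W$.

Now let $T:X\to F$ be a contraction, where $F$ has cotype $q$ with constant $C_q$.

\medskip
\noindent{\it Step 1: $T(W)$ is relatively compact.} By \eqref{interp}, the tails of the series defining $W$ tend to $0$ uniformly in $X$. So it suffices to treat each $T(W_i)$. If this set is not relatively compact, then halved differences of a weakly convergent sequence give $u_n\in W_i$ and $\delta>0$ with $u_n\to0$ pointwise and $\|Tu_n\|\ge\delta$. Choose $f_n\in T^*(B_{F^*})$ with $f_n(u_n)\ge\delta$.

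Fix $k>i$ and put $d=2^k$. Since $W_k\subset k^2W$, there is a bounded sequence of measures $\mu_n$ with $|f_n-\mu_n|\le\delta/8$ on $W_k$. We separate these measures by the usual Dunford--Pettis argument. Let $\nu$ be the weak$^*$ limit of $(|\mu_n|)$ along a free ultrafilter. By dominated convergence, $\int|u_n|\,d\nu\to0$, and $\int|u_n|\,d|\mu_l|\to0$ for each $l$. We can therefore choose $d$ indices successively, relabelled $1,\dots,d$, so that
$$\int|u_j|\,d\nu<\frac\delta{4d},\qquad\int|u_j|\,d|\mu_l|<\frac\delta{4d}\quad(j\ne l).$$
Indeed, at each stage the conditions on the new function hold for all large indices, and those on the new measure hold on a member of the ultrafilter.

Put $v_l=u_l/\max\{1,\sum_{j\le d}|u_j|\}$. For all signs $\epsilon_l=\pm1$,
$$\sum_{l\le d}\epsilon_lv_l=\Theta(\epsilon_1u_1,\dots,\epsilon_du_d)\in W_k\subset k^2B_X.$$
In particular, $v_l\in W_k$ by convexity. Since $|u_l|\le1$, we also have $|u_l-v_l|\le\sum_{j\ne l}|u_j|$. Consequently,
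$$\|Tv_l\|\ge|f_l(v_l)|\ge f_l(u_l)-\frac\delta4-\int|u_l-v_l|\,d|\mu_l|\ge\frac\delta2.$$
The cotype inequality gives $2^{k/q}\delta/2\le C_qk^2$, which is false for large $k$.

\medskip
\noindent{\it Step 2: $T$ is compact.} Otherwise there are $x_n\in X$ and $\delta>0$ with $\|x_n\|_X<1$ and $\|Tx_n-Tx_m\|\ge\delta$ for $n\ne m$. Fix $j$ and write $x_n=2^jw_n+b_n$, with $w_n\in W$ and $\|b_n\|_\infty\le2^{-j}$. Then
$$\pi_l(b_n)\le2^{l-j},\qquad\pi_l(b_n)\le\pi_l(x_n)+2^{j-l}.$$
Using the first bound for $l\le j$ and the second for $l>j$, we get $\|b_n\|_X\le4$. By Step 1, some difference $y_j=b_n-b_m$ satisfies $\|Ty_j\|\ge\delta/2$.

Thus $\|y_j\|_X\le8$, and $\pi_l(y_j)\to0$ as $j\to\infty$ for each $l$. We finish with a gliding hump in the $\ell_r$-sum, as in \cite{cmr}. A subsequence of $(y_j)$ is a perturbation, of total norm at most $1$, of disjoint blocks of norm at most $8$. After relabelling, $\|\sum_{j\le d}\epsilon_jy_j\|_X\le8d^{1/r}+1$ for all $d$ and all signs. Hence $d^{1/q}\delta/2\le C_q(8d^{1/r}+1)$ for every $d$, contradicting $q<r$.
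\end{proof}

\begin{remark}\rm
Unlike the spaces in the Main Theorem, the space in Theorem \ref{thmrefl} is not constructed as a lattice. We do not know whether every reflexive Banach lattice is a closed sublattice of a Banach lattice $X$ such that $(X,\ell_2)$ has the WMP. Theorem \ref{thmauc} gives a positive answer for the $2$-asymptotically uniformly convex lattice renormings of $\ell_2$.
\end{remark}

\end{document}
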